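\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Convergence and arbitrary dynamics in a nonlocal Cahn--Hilliard equation with reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which reaction terms $g$ the solutions of the nonlocal Cahn--Hilliard system with logarithmic potential and degenerate mobility converge to equilibria. For real analytic $g=g(u)\not\equiv0$ on an interval or a cylinder, we prove that convergence holds for every kernel if and only if $g$ does not change sign. If $g$ changes sign, then any flow on any closed manifold occurs inside the global attractor, up to an arbitrarily small $C^1$ error, for a suitable smooth positive even kernel. This includes every reaction $g=\sigma(m-u)$ with $\sigma>0$ and $0<m<1$. For these reactions, in one dimension and with $m\neq1/2$, the periodic or chaotic dynamics can be made attracting.
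\end{abstract}

\section{Introduction}

The subject of this paper is the asymptotic behavior of the system
\begin{subequations}\label{CH}
\begin{align}
\partial_t u-\nabla\cdot(\mu(u)\nabla v)&=g(x,u)&&\text{in }\Omega\times(0,\infty),\\
v=f'(u)+w,\qquad w&=K*(1-2u)&&\text{in }\Omega\times(0,\infty),\\
n\cdot\mu(u)\nabla v&=0&&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)&=u_0&&\text{in }\Omega.
\end{align}
\end{subequations}
Here $\Omega\subset\R^d$, $d\le3$, is a bounded Lipschitz domain, $K*\varphi(x)=\int_\Omega K(x-y)\varphi(y)\,\mathrm dy$, and
\[
f(u)=u\log u+(1-u)\log(1-u),\qquad \mu(u)=u(1-u).
\]

For $g=0$, Giacomin and Lebowitz \cite{GL} obtained this model of phase separation from a lattice gas with long-range interactions. It is then a gradient flow of
\begin{equation}\label{energy}
E(u)=\int_\Omega f(u)+\int_\Omega u\,K*(1-u),
\end{equation}
and its well-posedness \cite{GZ}, convergence to equilibria \cite{LP} and attractors \cite{GG} are well understood.

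Reaction terms account for chemical conversion, for growth, or for fidelity to an image. Melchionna and Rocca \cite{MR} showed that \eqref{CH} remains well posed. Iuorio and Melchionna \cite{IM} constructed finite-dimensional global and exponential attractors, and proved exponential convergence to an equilibrium in two cases:
\begin{enumerate}
\item $g\ge0$ and, for every $k>0$, $g(x,s)\ge m_k(1-s)$ on $[k,1]$ with $m_k>0$ (or the mirror image of this condition);
\item $\partial_sg\le-\lambda$, with $\lambda$ large in terms of $K$ and $\Omega$.
\end{enumerate}
They noted that no Lyapunov functional is known. This leaves open whether every solution of \eqref{CH} converges to an equilibrium. Della Porta and Grasselli \cite{DG} raised the same question for constant mobility. In that setting the reaction $\sigma(m-u)$ can be absorbed into the energy when the mean of $u$ equals $m$, so one might expect a positive answer at least for linear $g$. On the other hand, limit cycles and chaos have been observed numerically in related models with nonlinear reactions \cite{LC,PH}, and Hopf bifurcation has been proved for two species with non-reciprocal interactions \cite{GN}. These works do not cover \eqref{CH}.

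We show that the answer depends on the sign of $g$. First, if $g$ has a sign, then every limit point of every solution is an equilibrium, without the lower bound in Case~1. The limit is unique unless $g$ vanishes on intervals. Secondly, if $g=g(u)$ is analytic and changes sign, then convergence fails for suitable kernels, and the dynamics can be as complicated as that of an arbitrary ordinary differential equation. In particular, the largeness of $\lambda$ in Case~2 cannot be removed, even for linear $g$ with constant coefficients.

The second result uses the method of realization of vector fields, which goes back to Fiedler and Pol\'a\v cik \cite{FP,Po}. From Vakulenko \cite{Va} (see also \cite{VS}) we take the plan of reducing to a quadratic system with free constant and linear terms, and then imposing a fast-slow structure on it. In those works the parameters are nonlinearities or space-dependent coefficients. Here $g$ is fixed, and the only parameter is an even kernel, which enters through the gradient part of the equation. The new point is that the reaction and the variable mobility together make the interaction of three Fourier modes asymmetric. At a constant equilibrium $m$ the asymmetry is proportional to $g'(m)\mu'(m)$. When this number vanishes, we recover the asymmetry by homogenization around a rapidly oscillating equilibrium.

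\textbf{Plan of the paper.} Section~2 contains the hypotheses and the statements. Reaction terms with a sign are treated in Section~3, and those that change sign in Section~4. The Appendix recalls the invariant manifold theorems that we use and proves an auxiliary lemma.

\section{Assumptions and main results}

\subsection{Assumptions}

Our standing hypotheses are those of \cite{IM}.
\begin{description}
\item[(K)] $K:\R^d\to\R$ is even, $\sup_{x\in\Omega}\int_\Omega|K(x-y)|\,\mathrm dy<\infty$, and $\varphi\mapsto K*\varphi$ is bounded from $L^p(\Omega)$ to $W^{1,p}(\Omega)$ for $1\le p\le\infty$ and from $H^1(\Omega)$ to $H^2(\Omega)$.
\item[(G)] $g:\Omega\times[0,1]\to\R$ is measurable in $x$ and uniformly $C^{1,1}$ in $s$, and $g(x,0)\ge0\ge g(x,1)$ for a.a.\ $x$.
\end{description}
Every smooth even kernel satisfies (K). We call $\Omega$ a \emph{cylinder} if it is an interval, or the product of an interval and a bounded Lipschitz domain in $\R^{d-1}$. We write $\bar u$ for the mean of $u$ over $\Omega$.

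\subsection{Preliminaries}

\begin{definition}
A \emph{weak solution} of \eqref{CH} is a function $u$ with $0\le u\le1$ and $u(0)=u_0$, which belongs to $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)$ for all $T>0$ and satisfies, for a.a.\ $t$,
\[
\langle\dot u,\psi\rangle+\int_\Omega(\nabla u+\mu(u)\nabla w)\cdot\nabla\psi=\int_\Omega g(x,u)\psi\qquad\forall\psi\in H^1(\Omega).
\]
An \emph{equilibrium} is a weak solution independent of time.
\end{definition}

Let $X=\{u\in L^2(\Omega):0\le u\le1\}$, with the $L^2$ metric.

\begin{theorem}[\cite{MR,IM}]\label{known}
Under \emph{(K)} and \emph{(G)}, weak solutions are unique and define a continuous semigroup $S(t)$ on $X$. The set $\bigcup_{t\ge1}S(t)X$ is bounded in $H^1(\Omega)$, and there is a global attractor $\mathcal A$ of finite fractal dimension. If $0<\bar u_0<1$ and $0<t_0<T$, then $k\le u\le1-k$ on $\Omega\times[t_0,T]$ for some $k>0$.
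\end{theorem}

In particular, each $\omega$-limit set $\omega(u_0)$ is nonempty, compact, connected and invariant.

\subsection{Main results}

Our first theorem holds in every domain.

\begin{theorem}[Reaction terms with a sign]\label{sign}
Assume \emph{(K)}, \emph{(G)}, and either $g\ge0$ or $g\le0$. Let $u_0\in X$.
\begin{enumerate}
\item[(i)] Every $u_\infty\in\omega(u_0)$ is an equilibrium, and $g(x,u_\infty(x))=0$ a.e.
\item[(ii)] If, for a.a.\ $x$, the zero set of $g(x,\cdot)$ contains no interval, then $S(t)u_0$ converges in $L^2(\Omega)$ to a single equilibrium.
\end{enumerate}
\end{theorem}

The main result describes the opposite situation. It concerns reaction terms $g=g(s)$ that satisfy one of the following conditions.
\begin{description}
\item[(H1)] $g$ is real analytic in $(0,1)$ and changes sign.
\item[(H2)] $g\in C^3(0,1)$ has a simple zero $m\in(0,1)$ with $m\ne1/2$.
\end{description}

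\begin{theorem}[Arbitrary dynamics]\label{main}
Let $\Omega$ be a cylinder, and let $g=g(s)$ satisfy \emph{(G)} and either \emph{(H1)} or \emph{(H2)}. Let $F$ be a smooth vector field on a compact manifold $\cM$ without boundary, and let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] There exist a positive kernel $K$, which is a finite sum of cosines, a number $\tau>0$, a $C^1$ vector field $\tilde F$ on $\cM$ with $\|\tilde F-F\|_{C^1}<\varepsilon$, and a $C^1$ embedding $h:\cM\to L^2(\Omega)$ with values in $\mathcal A$, such that
\[
S(t)\circ h=h\circ\Phi^{\tau t}\qquad\text{for all }t\ge0,
\]
where $\Phi$ is the flow of $\tilde F$.
\item[(ii)] If $d=1$ and \emph{(H2)} holds with $g'(m)<0$, then $h(\cM)$ can be taken asymptotically stable in $X$.
\end{enumerate}
\end{theorem}

A nonvanishing field on the circle gives a periodic orbit. The geodesic flow of a closed hyperbolic surface is structurally stable and gives positive topological entropy. Tori give attractors of arbitrarily large dimension. We thus obtain the following two consequences.

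\begin{corollary}[Dichotomy]
Let $\Omega$ be a cylinder, and let $g=g(s)\not\equiv0$ satisfy \emph{(G)} and be real analytic in $(0,1)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $g$ does not change sign;
\item[(b)] for every $K$ satisfying \emph{(K)}, every solution converges to an equilibrium;
\item[(c)] for every such $K$, every time-periodic solution is an equilibrium.
\end{enumerate}
\end{corollary}

\begin{corollary}[Cahn--Hilliard--Oono and Cahn--Hilliard--Bertozzi]
Let $\Omega$ be a cylinder and $g=\sigma(m-u)$, with any $\sigma>0$ and $0<m<1$. For suitable smooth positive kernels, \eqref{CH} has nonstationary periodic solutions, and hence no strict Lyapunov functional. For suitable such kernels, $S(t)$ has positive topological entropy on $\mathcal A$. If $d=1$ and $m\ne1/2$, the periodic orbit or the chaotic set can be taken asymptotically stable, so that convergence fails on a nonempty open subset of $X$.
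\end{corollary}

The kernels in Theorem~\ref{main} depend only on the axial variable. They are therefore radial when $d=1$, and merely even when $d\ge2$. We do not decide what happens for a prescribed kernel such as a Gaussian, or for sign-changing $g$ in a general domain. Stability for $m=1/2$ also remains open, as does uniqueness of the limit in Theorem~\ref{sign} when $g$ vanishes on intervals.

\section{Reaction terms with a sign: Proof of Theorem~\ref{sign}}

The substitution $u\mapsto1-u$ allows us to assume $g\ge0$. Since $\frac{\mathrm d}{\mathrm dt}\int_\Omega u=\int_\Omega g(x,u)$, the mean $\bar u(t)$ increases to a limit $m_\infty$, and
\begin{equation}\label{gint}
\int_0^\infty\!\!\int_\Omega g(x,u)<\infty .
\end{equation}
The mean is constant on the invariant set $\omega(u_0)$. Hence $g(x,u_\infty)=0$ a.e.\ for all $u_\infty\in\omega(u_0)$.

\subsection{Part (i): A Lyapunov functional}

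If $m_\infty\in\{0,1\}$, then $\omega(u_0)$ is a single invariant point and we are done. Otherwise, after a time shift, $0<\bar u(t)\le m_\infty<1$. The separation property in Theorem~\ref{known} justifies the identity
\[
\frac{\mathrm d}{\mathrm dt}E(u)=-D+\int_\Omega g(x,u)\,v,\qquad D=\int_\Omega\mu(u)|\nabla v|^2,
\]
for $t>0$. The constants below do not depend on time.

The set $\{u\le(1+m_\infty)/2\}$ has measure bounded from below. Since $w$ is bounded, $v\le c_0$ on this set for some $c_0$. Let $\tilde v=\min\{(v-c_0)^+,1\}$. Where $0<\tilde v<1$, the function $f'(u)$ is bounded, so $\mu(u)$ is bounded from below. Poincar\'e's inequality gives
\[
|\{v\ge c_0+1\}|\le\int_\Omega\tilde v^2\le C\int_\Omega|\nabla\tilde v|^2\le C_1D .
\]
By (G) we have $g(x,1)=0$, so $g(x,u)\le C(1-u)\le Ce^{-f'(u)}\le C_2e^{-v}$. For $R\ge c_0+1$ it follows that
\[
\int_\Omega gv\le R\int_\Omega g+C_2\int_\Omega e^{-v}(v-R)^+\le R\int_\Omega g+C_1C_2e^{-R}D .
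\]
Choosing $R$ large, we arrive at
\begin{equation}\label{lyap}
\frac{\mathrm d}{\mathrm dt}\Big(E(u)-R\int_\Omega u\Big)\le-\frac12D .
\end{equation}
As $E$ is bounded on $X$, $D$ is integrable on $(1,\infty)$. Moreover $\|\dot u\|_{(H^1)^*}^2\le C(D+\int_\Omega g)$, so $\dot u\in L^2(1,\infty;H^1(\Omega)^*)$ by \eqref{gint}. Thus $u(t+s)-u(t)\to0$ in $H^1(\Omega)^*$ as $t\to\infty$, for every fixed $s$. Each point of $\omega(u_0)$ is therefore fixed by $S(s)$.

\subsection{Part (ii): Uniqueness of the limit}

We have $\partial_tu-\Delta u=\nabla\cdot(\mu(u)\nabla w)+g$, where $u$, $\mu(u)\nabla w$ and $g$ are bounded. By the interior H\"older estimate \cite[Ch.~III, \S10]{LSU}, the elements of $\omega(u_0)$ are locally equicontinuous in $\Omega$. Evaluation at a point $x\in\Omega$ is therefore continuous on $\omega(u_0)$.

Using a countable dense subset of $\omega(u_0)$, we see that for a.a.\ $x$ the connected set $\{u_\infty(x):u_\infty\in\omega(u_0)\}$ lies in the zero set of $g(x,\cdot)$. It is then a point, and $\omega(u_0)$ is a singleton. \qed

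\section{Arbitrary dynamics: Proof of Theorem~\ref{main}}

\subsection{Setting}

If $K$ depends only on the axial variable, then functions of this variable form an invariant set. Rescaling space and time multiplies $g$ by a positive constant. We may thus assume $\Omega=(-\pi,\pi)$. Adding a constant to $K$ does not change the equation, so positivity of $K$ needs no further attention. Until Section~\ref{stab} we work in the invariant class of even functions, extended $2\pi$-periodically.

We write $\partial=\partial_x$ and $e_n=\cos nx$, denote by $\av{\cdot}$ the mean over a period, and set
\[
(U,V)=\frac1\pi\int_{-\pi}^\pi UV,\qquad \|U\|=(U,\overline U)^{1/2},\qquad\widehat U(\xi)=(U,\cos\xi x).
\]
For a finite sum $K_0=\frac1{2\pi}\sum_{n\ge1}\gamma_n\cos nx$, system \eqref{CH} becomes
\begin{equation}\label{F}
\dot u=\cF(u):=\partial\big(\mu(u)\,\partial(f'(u)-\Gamma u)\big)+g(u),\qquad\Gamma u=\sum_n\gamma_n\widehat u(n)e_n .
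\end{equation}
Let $\s(z)=(1+e^{-z})^{-1}$ be the inverse of $f'$, and let $G=g\circ\s$. Then $\s'=\mu\circ\s$. Since $1/\s'=2+2\cosh$, we also have $\s''/(\s')^2=-2\sinh$.

The construction starts from the following profile.

\begin{lemma}[Profile]\label{profile}
There are $J\subset\{1,2\}$ and $Z(y)=Z_0+\sum_{j\in J}Z_j\cos jy$ such that:
\begin{enumerate}
\item[(P1)] $\av{G(Z)}=0$, $\av{G'(Z)}\ne0$ and $\av{\sinh Z}\ne0$;
\item[(P2)] for $j\in J$, $\widehat{\s(Z)}(j)\ne0$, so that $\eta_j=Z_j/\widehat{\s(Z)}(j)$ is defined;
\item[(P3)] the real solutions $\chi=\chi_0+\sum_{j\in J}\chi_j\cos jy$ of
\begin{equation}\label{cell}
\chi_j=\eta_j\,\widehat{\s'(Z)\chi}(j),\qquad j\in J,
\end{equation}
form a line, on which each of $\av{\s'(Z)\chi}$ and $\av{G'(Z)\chi}$ vanishes only at $\chi=0$.
\end{enumerate}
\end{lemma}

Under (H2) we take $J=\emptyset$ and $Z=f'(m)$. The proof under (H1) is given in the Appendix. We put
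\[
\rho=\av{\s'(Z)},\qquad\kappa=\av{1/\s'(Z)}^{-1},\qquad\Lambda=\av{G'(Z)} .
\]

\subsection{An equilibrium with many critical modes}

Fix $N\ge1$ with $\kappa N^2>\Lambda$, and let $Q>3N$ be a large integer. All limits in this subsection and in Lemma~\ref{triad} are taken as $Q\to\infty$.

With $W=Z-Z_0$, consider for an even periodic function $v(y)$ the system
\[
\partial_y\big(\s'(v+W)\partial_yv\big)+\epsilon\big(G(v+W)-\av{G(v+W)}\big)=0,\qquad\av{G(v+W)}=0 .
\]
For $\epsilon=0$ it has the solution $v=Z_0$, which is nondegenerate because $\Lambda\neq0$. For $\epsilon=Q^{-2}$ the implicit function theorem gives a solution $v=Z_0+O(Q^{-2})$ in $C^2$. Define
\[
v^*(x)=v(Qx),\qquad Z^*=v^*+W(Qx),\qquad u^*=\s(Z^*),\qquad\mu^*=\s'(Z^*).
\]
Set $\gamma_{jQ}=Z_j/\widehat{u^*}(jQ)$ for $j\in J$, so that $\gamma_{jQ}\to\eta_j$, and set $\gamma_n=0$ for all other $n>N$. Whatever $\gamma_1,\dots,\gamma_N$ may be, $\Gamma u^*=W(Qx)$, and hence $\cF(u^*)=0$. The linearization at $u^*$ is
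\[
LU=\partial(\mu^*\partial V+bU)+g'(u^*)U,\qquad V=U/\mu^*-\Gamma U,
\]
where $b=\mu'(u^*)\partial v^*=O(Q^{-1})$ uniformly.

For $1\le n\le N$, let $\cH_n$ be the space of even functions whose frequencies are congruent to $\pm n$ modulo $Q$. These spaces are mutually orthogonal and invariant under $L$ and its adjoint $L^*$. On $\cH_n$ we have $\Gamma U=\gamma_n\widehat U(n)e_n$. A weak limit of elements of $\cH_n$ is a multiple of $e_n$.

We use two elementary facts on averaging.
\begin{enumerate}
\item[(A1)] If $\varphi$ is continuous and $U\to U^\infty$ uniformly, then $\varphi(Z^*)U\rightharpoonup\av{\varphi(Z)}U^\infty$.
\item[(A2)] If $V$ and $\mu^*\partial V+R$ are bounded in $H^1$ and $R\to0$ uniformly, then along a subsequence $V\to V^\infty$ and $\mu^*\partial V\to\kappa\,\partial V^\infty$ uniformly.
\end{enumerate}
The second follows from compactness and from (A1) with $\varphi=1/\s'$.

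\begin{lemma}[Critical modes]\label{modes}
For large $Q$ there exist $\gamma_1,\dots,\gamma_N$ and $\phi_n,\psi_n\in\cH_n$ with $L\phi_n=0$ and $L^*\psi_n=0$. Writing $z_n=\phi_n/\mu^*$ and $V_n=z_n-\Gamma\phi_n$, we have, uniformly in $x$,
\begin{equation}\label{limits}
\begin{gathered}
\gamma_n\to\frac1\rho\Big(1-\frac{\Lambda}{\kappa n^2}\Big),\qquad z_n\to e_n,\qquad\mu^*\partial V_n\to\frac{\Lambda}{n^2}\partial e_n,\\
\psi_n\to e_n,\qquad\mu^*\partial\psi_n\to\kappa\,\partial e_n .
\end{gathered}
\end{equation}
The only spectral point of $L$ on the imaginary axis is $0$, and its generalized eigenspace is spanned by $\phi_1,\dots,\phi_N$.
\end{lemma}

\begin{proof}
\emph{Eigenfunctions.} For $z\in\cH_n\cap H^1$ and $t\in\R$, consider the linear equation
\[
\partial(\mu^*\partial V+b\mu^*z)+G'(Z^*)z=0,\qquad V=z-te_n .
\]
This problem has Fredholm index one, so it has a solution with $\|z\|+|t|=1$. Testing with $V$ bounds $V$ in $H^1$. By (A1) and (A2), every subsequential limit satisfies
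\[
\kappa\,\partial^2V^\infty+\Lambda z^\infty=0,\qquad z^\infty=V^\infty+t^\infty e_n,
\]
with $z^\infty$ and $V^\infty$ multiples of $e_n$. Thus $V^\infty=\Lambda z^\infty/(\kappa n^2)$, and the normalization forces $z^\infty\ne0$.

We may therefore renormalize so that $\widehat z(n)=1$. Then $z\to e_n$ and $t\to1-\Lambda/(\kappa n^2)$. Put $\phi_n=\mu^*z$ and $\gamma_n=t/\widehat{\phi_n}(n)$. Since $\widehat{\phi_n}(n)\to\rho$, we get $L\phi_n=0$ and the first line of \eqref{limits}.

\emph{Adjoint eigenfunctions.} By the Fredholm alternative there is $\psi\in\cH_n$ with $L^*\psi=0$ and $\|\psi\|=1$. With $\Theta=\partial(\mu^*\partial\psi)$, this equation reads
\[
\Theta=\mu^*\big(\gamma_n\widehat\Theta(n)e_n+b\,\partial\psi-g'(u^*)\psi\big).
\]
As $\widehat\Theta(n)=-(\mu^*\partial\psi,\partial e_n)$, we have $\|\Theta\|\le C\|\psi\|_{H^1}$. Also $\|\partial\psi\|^2\le C\|\Theta\|\,\|\psi\|$. Hence $\psi$ and $\mu^*\partial\psi$ are bounded in $H^1$. After a choice of sign, (A2) gives the second line of \eqref{limits}.

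\emph{The remaining spectrum.} We have $(\psi_l,\phi_n)=0$ for $l\ne n$, and $(\psi_n,\phi_n)\to\rho$. The annihilator of $\psi_1,\dots,\psi_N$ is therefore an invariant complement of the span of the $\phi_n$. Since $L$ has compact resolvent, it suffices to exclude, along a sequence $Q\to\infty$, complex solutions of
\[
LU=\mathrm i\theta U,\qquad\theta\in\R,\qquad\|U\|=1,\qquad(\psi_n,U)=0\quad(1\le n\le N).
\]
The function $V=U/\mu^*-\Gamma U$ is bounded in $L^2$, and $(U,\overline V)$ is real. Testing with $\overline V$ and taking real parts bounds $V$ in $H^1$. Along a subsequence, $V\to V^\infty$ uniformly and the finitely many coefficients of $\Gamma U$ converge. Thus
\[
U=\mu^*\Big(z+\sum_{j\in J}\chi_j\cos jQx\Big)+o(1)\quad\text{uniformly},
\]
where $z-V^\infty\in\operatorname{span}\{e_1,\dots,e_N\}$.

Put $\chi_0=\av z$ and $\chi=\chi_0+\sum_j\chi_j\cos jy$. Since $\chi_j=\lim\gamma_{jQ}\widehat U(jQ)$, the function $\chi$ solves \eqref{cell}. Moreover,
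\[
U\rightharpoonup U^\infty=\rho(z-\chi_0)+\av{\s'(Z)\chi},\qquad g'(u^*)U\rightharpoonup\Lambda(z-\chi_0)+\av{G'(Z)\chi}.
\]
The orthogonality to $\psi_n$ gives $\widehat z(n)=0$ for $1\le n\le N$. We show that $z$ is constant and $\chi=0$, which contradicts $\|U\|=1$.

Suppose that $|\theta|\to\infty$. As $LU$ is bounded in $(H^1)^*$, we get $U^\infty=0$. So $z$ is constant and $\av{\s'(Z)\chi}=0$, and (P3) yields $\chi=0$.

Suppose instead that $\theta$ converges to a finite limit, again called $\theta$. Then (A2) gives
\[
\kappa\,\partial^2V^\infty+\Lambda(z-\chi_0)+\av{G'(Z)\chi}=\mathrm i\theta U^\infty .
\]
For $n>N$ this means $(\Lambda-\kappa n^2-\mathrm i\theta\rho)\widehat z(n)=0$. By the choice of $N$, $z$ is constant. Taking means, we find $\av{G'(Z)\chi}=\mathrm i\theta\av{\s'(Z)\chi}$. If $\chi\ne0$, then by (P3) the ratio of these two means is real and nonzero, which is impossible.
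\end{proof}

\subsection{The reduced system}

For $1\le i,j,l\le N$ define
\[
c^l_{ij}=\frac{(\psi_l,D^2\cF(u^*)[\phi_i,\phi_j])}{(\psi_l,\phi_l)} .
\]
Since the coefficients of $D^2\cF(u^*)$ are $2\pi/Q$-periodic and $Q>3N$, we have $c^l_{ij}=0$ unless $l=i+j$ or $l=|i-j|$.

\begin{lemma}[Interaction of three modes]\label{triad}
We have $c^{i+j}_{ij}\to c(i,j)$ and $c^{|i-j|}_{ij}\to c(i,-j)$, where
\begin{equation}\label{c}
c(i,j)=A(i+j)^2+A_0+B\,\frac{(i+j)^2}{ij}.
\end{equation}
The constants $A,A_0,B$ depend only on $Z$ and $G$, and
\[
A=\frac{\kappa\av{\s''(Z)}}{2\rho^2},\qquad B=\frac{\kappa\Lambda\av{\sinh Z}}{\rho}\neq0 .
\]
\end{lemma}

\begin{proof}
Allow $j$ to be negative, with $z_j=z_{|j|}$ and $V_j=V_{|j|}$, and let $l=|i+j|$. Because $L^*\psi_l=0$, we may compute the numerator of $c^l_{i|j|}$ by differentiating $z\mapsto\cF(\s(Z^*+z))$ twice in the directions $z_i,z_j$. With the derivatives of $\s$ and $G$ evaluated at $Z^*$, the result is
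\begin{multline*}
-\big(\partial\psi_l,\ \s'''z_iz_j\,\partial v^*\big)-\big(\partial\psi_l,\ \s''(z_i\partial V_j+z_j\partial V_i)\big)\\
+\gamma_l\,(\s''z_iz_j,e_l)\,(\mu^*\partial\psi_l,\partial e_l)+(\psi_l,G''z_iz_j).
\end{multline*}
Now $(e_l,e_ie_j)=\frac12$ and $(\partial e_l,e_i\partial e_j)=\frac12(i+j)j$. By \eqref{limits}, (A1) and the identity $\s''/(\s')^2=-2\sinh$, the four terms tend respectively to
\[
0,\qquad\kappa\Lambda\av{\sinh Z}\frac{l^2}{ij},\qquad\frac{\av{\s''(Z)}}{2\rho}(\kappa l^2-\Lambda),\qquad\frac12\av{G''(Z)} .
\]
The denominator tends to $\rho$. Finally, $B\neq0$ by (P1).
\end{proof}

We next show that small changes of the kernel give free constant terms and free diagonal linear terms on the center manifold.

\begin{lemma}[Reduction]\label{reduction}
Let $Q$ be large and fixed, and let $\beta,\lambda\in\R^N$. There are finite sums of cosines $K_1,K_2$ with the following property. For $K=K_0+\tau K_1+\tau^2K_2$ and small $\tau>0$, system \eqref{CH} has a locally invariant manifold
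\[
u=u^*+\tau\sum_{n=1}^Na_n\phi_n+O(\tau^2).
\]
In the time $\tau t$, the vector field on it converges in $C^1_{\rm loc}(\R^N)$, as $\tau\to0$, to
\begin{equation}\label{ode}
\dot a_l=\beta_l+\lambda_la_l+\frac12\sum_{i,j=1}^Nc^l_{ij}a_ia_j,\qquad1\le l\le N .
\end{equation}
\end{lemma}

\begin{proof}
Take $K_1=\frac1{2\pi}\sum_{n\le N}\tilde\gamma_n\cos nx$, so that $K_1*(1-2u^*)=0$. The right-hand side of the equation at $u^*+U$, understood in the weak sense, is
\[
LU+\tfrac12D^2\cF(u^*)[U,U]+\tau L_1U+\tau^2H+\text{terms of third order in }(U,\tau),
\]
where
\[
(\psi,L_1U)=\sum_n\tilde\gamma_n\widehat U(n)(\mu^*\partial\psi,\partial e_n),\qquad(\psi,H)=-\big(\mu^*\partial\psi,\partial K_2*(1-2u^*)\big).
\]
The operator $L$ generates an analytic semigroup on $(H^1)^*$. The nonlinearity is $C^3$ from a neighborhood of $u^*$ in $H^{3/4}\subset C[-\pi,\pi]$ into $(H^1)^*$. Lemma~\ref{modes} and Theorem~\ref{cm} thus provide a center manifold, on which $0<u<1$. Rescaling amplitude and time by $\tau$, we obtain \eqref{ode} in the limit, with
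\[
\lambda_l=\frac{\tilde\gamma_l\,\widehat{\phi_l}(l)\,(\mu^*\partial\psi_l,\partial e_l)}{(\psi_l,\phi_l)},\qquad\beta_l=\frac{(\psi_l,H)}{(\psi_l,\phi_l)} .
\]
By \eqref{limits}, the factor of $\tilde\gamma_l$ tends to $\kappa l^2\neq0$. Hence $\lambda$ can be prescribed.

Let $\Theta_l=\partial(\mu^*\partial\psi_l)$. These functions are nonzero and lie in different spaces $\cH_l$, so they are linearly independent. For $K_2=\cos\xi x$ with $\xi\in\R$, we use $\partial\psi_l(\pm\pi)=0$ to integrate by parts and find
\[
(\psi_l,H)=\pi\,\widehat{\Theta_l}(\xi)\,\widehat{(1-2u^*)}(\xi).
\]
Both transforms are entire in $\xi$. The second is not identically zero, since $u^*\not\equiv1/2$ by (P1). These $N$ functions of $\xi$ are therefore linearly independent, and their values span $\R^N$. A finite combination of kernels $\cos\xi x$ then produces any prescribed $\beta$.
\end{proof}

\subsection{Part (i): Realization of the vector field}\label{real}

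Embed $\cM$ in some $\R^{n_0}$, and let $\Pi_{\cM}$ be the nearest-point projection on a tubular neighborhood. Consider a vector field in variables that include $x\in\R^{n_0}$; from here to the end of this subsection, $x$ denotes this variable. We say that the field \emph{carries} $F$ if it has a compact normally attracting invariant manifold which $\Pi_{\cM}(x)$ maps diffeomorphically onto $\cM$, and if the induced field on $\cM$ is at $C^1$ distance less than $\varepsilon$ from $F$. By Theorem~\ref{fen}, this property survives small $C^1$ perturbations and the addition of stable fast variables.

It suffices to find $N,Q,\beta,\lambda$ such that \eqref{ode} carries $F$. Indeed, the field on the manifold of Lemma~\ref{reduction} then carries $F$ for small $\tau$. This gives $h$ and $\tilde F$, and the compact invariant set $h(\cM)$ lies in $\mathcal A$.

\emph{Step 1: A polynomial field.} For large $C$, the field $F(\Pi_{\cM}x)-C(x-\Pi_{\cM}x)$ carries $F$. So does a polynomial field $P$ which is $C^1$-close to it near $\cM$. We can evaluate $P$ by finitely many multiplications:
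\begin{equation}\label{circuit}
\xi_r=\ell_r,\qquad\xi_r'=\ell_r',\qquad\omega_r=\xi_r\xi_r'\quad(1\le r\le R),\qquad P(x)=\ell(x,\omega).
\end{equation}
Here $\ell$ is affine, and $\ell_r,\ell_r'$ are affine functions of $x,\omega_1,\dots,\omega_{r-1}$.

\emph{Step 2: The frequencies.} We shall choose positive integers $k_1,\dots,k_{n_0}$ and $i_r,j_r$, $1\le r\le R$. Call the sets $\{k_\nu\}$ and $\{i_r,j_r,i_r+j_r\}$ \emph{groups}, and let $\cP$ be their union. From \eqref{c} one computes
\begin{align*}
\Delta(p,q)&:=c(p+q,-q)\,c(q-p,p)-c(p-q,q)\,c(p+q,-p)\\
&\phantom{:}=\frac{2Bpq}{p^2-q^2}\Big[B-A(p^2+q^2)-A_0\Big(\frac{p^2}{q^2}+\frac{q^2}{p^2}\Big)\Big].
\end{align*}
Since $B\ne0$, both $c$ and $\Delta$ are nonzero rational functions. A nonzero polynomial cannot vanish at all points with positive integer coordinates. We can therefore arrange that:
\begin{itemize}
\item the $k_\nu,i_r,j_r$ satisfy no nontrivial linear relation with integer coefficients of modulus at most $4$;
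\item $c(i_r,j_r)\ne0$ for all $r$, and $\Delta(p,q)\ne0$ whenever $p,q\in\cP$ lie in different groups;
\item if $A\ne0$, then $c(2p,-p)=Ap^2+A_0-B/2\ne0$ for all $p\in\cP$.
\end{itemize}
By the first property, the only relations $p+q=l$ within $\cP$ are those of the triples $i_r,j_r,i_r+j_r$. Call \emph{control frequencies} the numbers $2p$ for $p\in\cP$, and the numbers $p+q$, $|p-q|$ for $p,q$ in different groups. Again by the first property, each control frequency lies outside $\cP$ and is a sum or difference of two elements of $\cP$ in only one way, up to order.

Fix $N\ge2\max\cP$ with $\kappa N^2>\Lambda$. Then fix $Q$ so large that the preceding lemmas apply and the above nonvanishing conditions hold for the actual coefficients $c^l_{ij}$.

\emph{Step 3: Free linear couplings.} For $l\notin\cP$ take $\lambda_l=-1/\delta$ and $\beta_l=Y_l/\delta$, where $Y_l=0$ unless $l$ is a control frequency. As $\delta\to0$, these $a_l$ are stable fast variables with limit $Y_l$. The slow system is
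\begin{equation}\label{slow}
\dot a_p=\tilde\beta_p+\sum_{q\in\cP}M_{pq}a_q+\frac12\sum_{i,j\in\cP}c^p_{ij}a_ia_j,\qquad p\in\cP .
\end{equation}
Once $Y$ is chosen, $\tilde\beta_p$ and $M_{pp}$ can be prescribed through $\beta_p$ and $\lambda_p$. If $p\ne q$ lie in the same group, then $M_{pq}=0$. If they lie in different groups, then
\[
\begin{pmatrix}M_{pq}\\M_{qp}\end{pmatrix}=
\begin{pmatrix}c^p_{q,\,p+q}&c^p_{q,\,|p-q|}\\[2pt] c^q_{p,\,p+q}&c^q_{p,\,|p-q|}\end{pmatrix}
\begin{pmatrix}Y_{p+q}\\Y_{|p-q|}\end{pmatrix}.
\]
The determinant of this matrix tends to $\Delta(p,q)$ as $Q\to\infty$, and is nonzero by Step~2. Different pairs use different control frequencies. Hence all the entries of $M$ between different groups can be prescribed independently.

\emph{Step 4: Multiplication.} For $\delta_1>0$ introduce the variables
\[
x_\nu=a_{k_\nu},\qquad\xi_r=a_{i_r},\qquad\xi_r'=a_{j_r},\qquad\omega_r=\frac{a_{i_r+j_r}}{\delta_1\,c^{i_r+j_r}_{i_rj_r}} .
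\]
By Step~3 we can choose $\tilde\beta$ and $M$ so that \eqref{slow} becomes
\begin{align*}
\dot x&=\ell(x,\omega),&\delta_1\dot\xi_r&=\ell_r-\xi_r+\delta_1^2C_r\,\xi_r'\omega_r,\\
\delta_1\dot\omega_r&=\xi_r\xi_r'-\omega_r,&\delta_1\dot\xi_r'&=\ell_r'-\xi_r'+\delta_1^2C_r'\,\xi_r\omega_r,
\end{align*}
with constants $C_r,C_r'$ independent of $\delta_1$. For $\delta_1=0$ the fast equations are exactly \eqref{circuit}. In the order $\xi_1,\xi_1',\omega_1,\xi_2,\dots$, their Jacobian is triangular with diagonal entries $-1$. The slow field is $P$.

Thus \eqref{slow} carries $F$ for small $\delta_1$. With $\delta_1$ fixed, \eqref{ode} carries $F$ for small $\delta$. This proves (i).

\subsection{Part (ii): Stability}\label{stab}

We now admit perturbations that are not even. Here $u^*=m$, and no averaging is needed. With $\mu_0=\mu(m)$ and $\sigma=-g'(m)>0$, we have
\[
\mu_0\gamma_n=1+\sigma/n^2,\qquad\phi_n=\mu_0e_n,\qquad\psi_n=e_n\qquad(n\le N).
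\]
The coefficients $c^l_{ij}$ equal their limits \eqref{c}, and $A=\mu'(m)/2\ne0$.

\emph{The center space.} On general functions on $(-\pi,\pi)$, $\Gamma$ multiplies both $\cos nx$ and $\sin nx$ by $\gamma_n$, and
\[
(LU,\psi)=-\big(\partial(U-\mu_0\Gamma U),\partial\psi\big)-\sigma(U,\psi)\qquad\forall\psi\in H^1(-\pi,\pi).
\]
Constants have eigenvalue $-\sigma$. On functions with zero mean, $L$ is self-adjoint for the inner product $(IU,I\tilde U)$, where $IU(x)=\int_{-\pi}^xU$. For $U=\sum_{n\ge1}(a_n\cos nx+b_n\sin nx)$, Parseval's identity gives
\begin{align*}
(ILU,IU)&=-(U-\mu_0\Gamma U,U)-\sigma\|IU\|^2\\
&=-\sum_{n>N}\Big(1+\frac\sigma{n^2}\Big)(a_n^2+b_n^2)-2\sigma\Big(\sum_{n\ge1}\frac{(-1)^nb_n}n\Big)^2 .
\end{align*}
So the nonzero spectrum of $L$ is negative. The kernel $\mathcal C$ consists of the trigonometric polynomials of degree at most $N$, with zero mean, such that $\sum(-1)^nb_n/n=0$. The kernel of $L^*$ consists of the functions $\sum n^{-2}(a_n\cos nx+b_n\sin nx)$ with $(a,b)\in\mathcal C$.

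\emph{The reduced system.} All these functions are periodic. Consequently, the weak forms of $L_1$ and $D^2\cF(m)$ act on them as in the translation invariant periodic problem. The term $H$ is even. Repeat the proof of Lemma~\ref{reduction}, scaling the amplitudes by $\tau\mu_0$ and putting $\zeta_n=a_n-\mathrm ib_n$, $\zeta_{-n}=\overline{\zeta_n}$. The limit field on $\mathcal C$ is the orthogonal projection onto $\mathcal C$, for the norm $(\sum|\zeta_n|^2/n^2)^{1/2}$, of the field
\begin{equation}\label{complex}
\dot\zeta_l=\beta_l+\lambda_l\zeta_l+\frac12\sum_{\substack{i+j=l\\0<|i|,|j|\le N}}c(i,j)\zeta_i\zeta_j,\qquad1\le l\le N .
\end{equation}
The subspace $b=0$ is invariant, and on it we recover \eqref{ode}. Along this subspace the linearization decouples into an $a$-part and a $b$-part. The $b$-part is the projection of $\dot b=\mathcal N(a)b$, where $\mathcal N(a)-\operatorname{diag}(\lambda)$ is linear in $a$. Write $[\cdot,\cdot]$ and $|\cdot|$ for the weighted inner product and norm. The projection does not change $[\mathcal N(a)b,b]$ for $b$ in the constraint space.

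\emph{Damping of the odd modes.} We use the control frequencies $2p$, which were not needed in Section~\ref{real}. Among the modes in $\cP$, the amplitude $a_{2p}$ produces only the term $c(2p,-p)\,a_{2p}\overline{\zeta_p}$ in the equation for $\zeta_p$. It thus enters the equations for $a_p$ and $b_p$ with opposite signs.

Given $T>0$, replace $Y_{2p}=0$ by $Y_{2p}=T/c(2p,-p)$, replace $\lambda_p$ by $\lambda_p-T$, and readjust $\beta_p$, for all $p\in\cP$. System \eqref{slow} is unchanged, so \eqref{ode} still carries $F$ for small $\delta$. As $\delta\to0$, the invariant manifold converges to that of \eqref{slow} times the point $Y$.

Split $b=b'+b''$ into the components with indices inside and outside $\cP$. On the invariant manifold, for small $\delta$,
\[
[\mathcal N(a)b,b]\le-(2T-C)|b'|^2+C_T|b'||b''|-(\delta^{-1}-C_T)|b''|^2,
\]
where $C$ is independent of $T$ and $\delta$, and $C_T$ is independent of $\delta$. Taking first $T$ large and then $\delta$ small, we make the right-hand side at most $-T|b|^2$. The tangential contraction rates are bounded in terms of $\|F\|_{C^1}+\varepsilon$. For large $T$ the manifold is therefore normally attracting in the whole of $\mathcal C$, and the limit field on $\mathcal C$ carries $F$.

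By Theorems~\ref{fen} and~\ref{cm}, for small $\tau$ we obtain a set $h(\cM)$ which is asymptotically stable in $H^{3/4}$. Theorem~\ref{known} and interpolation show that $S(1):X\to H^{3/4}$ is continuous. Hence $h(\cM)$ is asymptotically stable in $X$. \qed

\section*{Appendix}

We first state the two standard results used in Section~4.

\begin{theorem}[{Center manifold, \cite[Ch.~6]{He}, \cite{VI}}]\label{cm}
Let $L$ generate an analytic semigroup on a Hilbert space $\mathcal X$ and have compact resolvent. Let $\mathcal Y$ be an associated fractional power space of exponent less than one. Let $R$ be a $C^3$ map from a neighborhood of $(0,0)$ in $\mathcal Y\times\R$ to $\mathcal X$, with $R(0,0)=0$ and $DR(0,0)=0$. Denote by $P_0$ the spectral projection of $L$ for the imaginary axis.

Then there is a local $C^2$ map $\Psi:P_0\mathcal X\times\R\to\mathcal Y\cap\ker P_0$, with $\Psi(0,0)=0$ and $D\Psi(0,0)=0$, such that for small $\tau$ the function $U=\phi+\Psi(\phi,\tau)$ solves $\dot U=LU+R(U,\tau)$ whenever $\phi$ is a small solution of
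\[
\dot\phi=L\phi+P_0R(\phi+\Psi(\phi,\tau),\tau).
\]
If $L$ has no spectrum in the open right half-plane, then small compact invariant sets which are asymptotically stable for the reduced equation give asymptotically stable sets in $\mathcal Y$.
\end{theorem}

A compact invariant $C^1$ manifold without boundary is \emph{normally attracting} if the linearized flow contracts its normal bundle exponentially, at a rate strictly greater than every tangential contraction rate. Such a manifold is asymptotically stable.

\begin{theorem}[Persistence, \cite{Fe1,Fe2,HPS}]\label{fen}
\hfill
\begin{enumerate}
\item[(i)] If a $C^1$ vector field has a normally attracting manifold, then every sufficiently $C^1$-close field has one which is $C^1$-close to it.
\item[(ii)] Consider a smooth system $\dot x=f_1(x,y,\delta)$, $\delta\dot y=f_2(x,y,\delta)$. Suppose that $f_2(x,\varphi(x),0)=0$ for a smooth map $\varphi$, and that $D_yf_2(x,\varphi(x),0)$ has its spectrum in the open left half-plane. If $\dot x=f_1(x,\varphi(x),0)$ has a normally attracting manifold, then so does the full system for small $\delta>0$. As $\delta\to0$, this manifold and the field on it converge in $C^1$ to those of the slow equation, lifted to the graph of $\varphi$.
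\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{profile} under \emph{(H1)}]
The function $G$ is bounded and analytic, and it has a zero $z_*$ of odd order $p$. We look for
\[
Z=z_*+t\zeta,\qquad\zeta=\zeta_0+\zeta_1\cos y+\zeta_2\cos2y,\qquad\zeta_1,\zeta_2>0,
\]
with $t>0$ small. Let $q=2$ if $z_*\ne0$ and $q=3$ if $z_*=0$. Then $\s^{(q)}$ is the first derivative of $\s$ beyond $\s'$ that does not vanish at $z_*$.

Put $P_j=\widehat{\s(Z)}(j)/Z_j$ for $j=1,2$. As $t\to0$, the functions of $\zeta$
\[
t^{1-q}\big(P_j-\s'(z_*)\big),\qquad t^{-1}\av{\s(Z)-\s(z_*)},\qquad t^{-p}\av{G(Z)}
\]
converge locally in $C^1$ to nonzero multiples of $R_j=\widehat{\zeta^q}(j)/\zeta_j$, $\av\zeta$ and $\av{\zeta^p}$, respectively. In particular (P2) holds for small $t$. System \eqref{cell} says that $\mathrm dP_1(\chi)=\mathrm dP_2(\chi)=0$. So (P3) follows if the Jacobian of $(R_1,R_2,\av{\zeta^r})$ is nonzero for $r=1$ and for $r=p$.

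In the variables $(\zeta_0,\alpha,\zeta_2)$, where $\alpha=\zeta_1^2$, we have for $q=2$
\[
R_1=2\zeta_0+\zeta_2,\qquad R_2=2\zeta_0+\frac{\alpha}{2\zeta_2},
\]
and for $q=3$
\[
R_1=3\zeta_0^2+3\zeta_0\zeta_2+\tfrac34\alpha+\tfrac32\zeta_2^2,\qquad R_2=3\zeta_0^2+\frac{3\zeta_0\alpha}{2\zeta_2}+\tfrac32\alpha+\tfrac34\zeta_2^2 .
\]
For odd $r$, the polynomial $\av{\zeta^r}$ in these variables vanishes at $(0,0,1)$. Its gradient there is a positive multiple of $(1,\frac{r-1}4,0)$. Up to this multiple, the Jacobian at $(0,0,1)$ equals $\frac12(r-2)$ for $q=2$ and $-\frac98(r+2)$ for $q=3$. Neither is zero.

Fix $\zeta_2=1$ and a small $\alpha>0$, and let $\zeta_0=-\frac{p-1}4\alpha+O(\alpha^2)$ solve $\av{\zeta^p}=0$. Both Jacobians are nonzero at this point, and $\av{\zeta^{p-1}}>0$. For small $t$, the implicit function theorem lets us change $\zeta_0$ by $o(1)$ so that $\av{G(Z)}=0$. Then $\av{G'(Z)}\ne0$, and (P2) and (P3) hold.

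It remains to check that $\av{\sinh Z}\ne0$. This is clear if $z_*\ne0$. If $z_*=0$ and $p\ge3$, then $\av{\sinh Z}=t\zeta_0+o(t)$ with $\zeta_0\ne0$. If $z_*=0$ and $p=1$, then $\zeta_0=0$ in the limit. Since $G$ is bounded and analytic, it is not a multiple of $\sinh$, so
\[
G(z)-G'(0)\sinh z=c\,z^k+O(z^{k+1})\qquad\text{for some }k\ge2,\ c\ne0 .
\]
From $\av{G(Z)}=0$ we get
\[
G'(0)\av{\sinh Z}=-c\,t^k\big(\av{(\zeta_1\cos y+\cos2y)^k}+o(1)\big).
\]
The last mean is positive. Indeed, its expansion in exponentials has nonnegative terms, and for every $k\ge2$ the number zero is a sum of $k$ elements of $\{\pm1,\pm2\}$. This proves (P1).
\end{proof}

\end{document}
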